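\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,parskip}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\FF}{\mathbb{F}}

\title{Edge-coloring $K_n$ so that every union of $s$ color classes is $(s+1)$-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In their work on the grid Ramsey problem, Conlon, Fox, Lee, and Sudakov~\cite{CFLSgrid} introduced a chromatic version of the Erd\H{o}s--Gy\'arf\'as function. Let $f_\chi(n,p,q)$ be the least number of colors in an edge-coloring of $K_n$ that gives at least $q$ colors to every subgraph of chromatic number $p$. They asked whether $f_\chi(n,p,p-1)=n^{o(1)}$ for every fixed $p$, which was known for $p\le 5$.

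We prove that this holds for all $p$. The same construction gives an $r$-coloring of the edges of the grid $K_n\,\square\,K_n$ with no alternating rectangle for $\log n=(\log r)^{3-o(1)}$. This improves the lower bound for Shelah's cube lemma in~\cite{CFLSgrid}, where the exponent is $5/2$.
\end{abstract}

\section{Introduction}

For integers $p\ge 3$ and $q\ge 2$, let $f_\chi(n,p,q)$ be the least number of colors in an edge-coloring of $K_n$ in which every subgraph of chromatic number $p$ receives at least $q$ colors. Equivalently, any union of at most $q-1$ color classes must be $(p-1)$-colorable. This problem was introduced, in terms of the inverse function, by Conlon, Fox, Lee, and Sudakov~\cite{CFLSgrid}. All logarithms below are in base 2.

If we impose the condition only on copies of $K_p$, we obtain the \emph{generalized Ramsey number} $f(n,p,q)$, so $f(n,p,q)\le f_\chi(n,p,q)$. Erd\H{o}s and Gy\'arf\'as~\cite{EG} showed that $f(n,p,p)=\Omega(n^{1/(p-2)})$ and asked whether $f(n,p,p-1)$ is subpolynomial. Mubayi~\cite{Mubayi} proved this for $p=4$, and Eichhorn and Mubayi~\cite{EM} for $p=5$. The general case was settled in~\cite{CFLS}.

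\begin{theorem}[Conlon, Fox, Lee, Sudakov~\cite{CFLS}]\label{thm:CFLS}
For every fixed $p\ge 4$, we have
\[f(n,p,p-1)\le 2^{O\left((\log n)^{1-1/(p-2)}\log\log n\right)}.\]
\end{theorem}

Variants of this coloring exclude other color patterns on small cliques. Bennett, Heath, and Zerbib~\cite{BHZ} showed that a version due to Cameron and Heath~\cite{CH} has an odd color class in every $K_5$. Ge, Xu, and Zhang~\cite{GXZ} independently obtained a subpolynomial coloring with this property. Such colorings were later found for $K_8$ by Yip~\cite{Yip}, and recently for all cliques~\cite{odd}.

Bounding $f_\chi$ requires control of subgraphs of unbounded order, since a graph of chromatic number $p$ need not contain a short cycle. Conlon, Fox, Lee, and Sudakov~\cite{CFLS,CFLSgrid} asked whether $f_\chi(n,p,p-1)$ is nevertheless subpolynomial for every $p$. Using Mubayi's coloring, they proved $f_\chi(n,4,3)\le 2^{O(\sqrt{\log n})}$, and they reported that a longer case analysis gives the same bound for $f_\chi(n,5,4)$. To our knowledge, the question has remained open for every $p\ge 6$. Our first result answers it.

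\begin{theorem}\label{thm:main}
For every $p\ge 4$ and all $n$ sufficiently large in terms of $p$, we have
\[f_\chi(n,p,p-1)\le 2^{10(\log n)^{1-1/(p-2)}(\log\log n)^{1/(p-2)}}=n^{o(1)}.\]
\end{theorem}

Since $f_\chi(n,p,p)\ge f(n,p,p)$, it follows that $q=p$ is the smallest value for which $f_\chi(n,p,q)$ grows polynomially. Theorem~\ref{thm:main} also implies Theorem~\ref{thm:CFLS}, which we do not use in the proof.

Our starting point is a step that recurs throughout the analysis of $K_5$ in~\cite{BHZ}. There, as in~\cite{Mubayi,CFLS,CH}, a vertex is a sequence of blocks. The color of an edge records the values of its ends in one block where they differ, and it also records the blocks where they agree. A configuration is ruled out by choosing one of its colors and examining how the other colors behave on the block recorded by that color. We arrange for a good choice always to exist: among any $p-2$ colors, there is one whose recorded block distinguishes the ends of every edge in all of these colors. To do this, we let the blocks be the values of a polynomial, and we select the recorded block using a digraph with no short cycles in which every small set has a common in-neighbor. Such digraphs were first constructed by Anbalagan, Huang, Lovett, Norin, Vetta, and Wu~\cite{AHLNVW} for a problem in game theory.

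Our second result concerns the problem from which $f_\chi$ arose. In an edge-coloring of the Cartesian product $K_n\,\square\,K_n$, a rectangle $\{u,v\}\times\{u',v'\}$ is \emph{alternating} if each of its four edges has the same color as the opposite edge. The \emph{grid Ramsey number} $G(r)$ is the least $n$ for which every $r$-coloring contains an alternating rectangle. Shelah~\cite{Shelah} showed that $G(r)\le r^{\binom{r+1}{2}}+1$ in his proof of the Hales--Jewett theorem, and this bound has been improved only in lower-order terms (see~\cite{Mil}). Graham, Rothschild, and Spencer~\cite{GRS} asked whether $G(r)$ is polynomial in $r$. The following negative answer is the best lower bound we know of.

\begin{theorem}[Conlon, Fox, Lee, Sudakov~\cite{CFLSgrid}]\label{thm:oldgrid}
We have $G(r)\ge 2^{\Omega\left((\log r)^{5/2}/\sqrt{\log\log r}\right)}$.
\end{theorem}

The finiteness of $G(r)$ is the two-dimensional case of Shelah's \emph{cube lemma}, and our bound applies in every dimension. A \emph{$d$-system} on $[n]$ with $r$ colors is a sequence of functions $c_1,\dots,c_d$, where $c_h$ assigns one of $r$ colors to each tuple
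\[(e_1,\dots,e_{h-1},u,e_{h+1},\dots,e_d)\qquad\text{with } u\in[n]\text{ and } e_j\in E(K_n)\text{ for } j\ne h.\]
We say that $c_h$ \emph{separates} $(e_1,\dots,e_d)\in E(K_n)^d$ if it gives different colors to the two tuples obtained by replacing $e_h$ with one of its ends. The system is \emph{separating} if every element of $E(K_n)^d$ is separated by some $c_h$. The cube lemma states that no such system exists when $n$ is large in terms of $d$ and $r$. Let $G_d(r)$ be the least $n$ for which none exists. Then $G_1(r)=r+1$ and $G_2(r)=G(r)$.

\begin{theorem}\label{thm:grid}
We have $G(r)\ge 2^{\Omega\left((\log r)^{3}/(\log\log r)^2\right)}$. More generally, for every fixed $d\ge 2$,
\[G_d(r)\ge 2^{\Omega\left((\log r)^{2d-1}/(\log\log r)^{2d-2}\right)}.\]
\end{theorem}

Let $f_3(n,4,3)$ be the least number of colors needed to color the triples of $[n]$ so that every set of four vertices receives at least three colors. By a reduction from~\cite{CFLSgrid}, Theorem~\ref{thm:grid} gives the following bound, in which the previous exponent of $\log n$ was $2/5$.

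\begin{corollary}\label{cor:triples}
We have $f_3(n,4,3)\le 2^{O\left((\log n)^{1/3}(\log\log n)^{2/3}\right)}$.
\end{corollary}

We construct our coloring and prove Theorem~\ref{thm:main} in Section~\ref{sec:main}. Section~\ref{sec:many} develops the tool needed for the grid, a bound on the chromatic number of a union of arbitrarily many color classes. Section~\ref{sec:grid} contains the proofs of Theorem~\ref{thm:grid} and Corollary~\ref{cor:triples}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Given an edge-coloring $\varphi$ of a complete graph and a set $S$ of colors, let $H_\varphi(S)$ be the spanning subgraph formed by the edges with colors in $S$. In a digraph, we write $i\to j$ if there is an arc from $i$ to $j$. A loop counts as a directed cycle of length 1, and a pair of opposite arcs as a directed cycle of length 2.

\begin{definition}
A finite nonempty digraph $D$ is an \emph{$(m,k)$-digraph} if
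\begin{itemize}
\item for every set $J$ of at most $m$ vertices, there is a vertex $i$ with $i\to j$ for all $j\in J$; and
\item $D$ has no directed cycle of length at most $k$.
\end{itemize}
\end{definition}

These digraphs exist for all $m$ and $k$ by~\cite{AHLNVW}, where they are obtained from a theorem in additive number theory. Since we need a bound on their order, we give a direct construction.

\begin{lemma}\label{lem:digraph}
For all $m,k\ge 2$, there is an $(m,k)$-digraph with at most $2^{4km^{k-1}\log m}$ vertices.
\end{lemma}

\begin{proof}
Let $W=2m^k$. The vertices are the sequences $A=(A_0,\dots,A_{k-1})$ of nonempty subsets of $[W]$ with $|A_i|\le m^i$ for each $i$. We put $A\to B$ if
\begin{enumerate}
\item[(D1)] $B_i\subseteq A_{i+1}$ for all $0\le i\le k-2$; and
\item[(D2)] $A_0\cap B_i=\emptyset$ for all $0\le i\le k-1$.
\end{enumerate}
There are at most $W^{m^i}$ choices for $A_i$. Since $1+m+\dots+m^{k-1}<2m^{k-1}$ and $\log W\le 2k\log m$, the number of vertices is as claimed.

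Let $J$ be a set of at most $m$ vertices, which we may assume is nonempty. For $0\le i\le k-2$, set $A_{i+1}=\bigcup_{B\in J}B_i$. This set is nonempty and has at most $m^{i+1}$ elements. The sets $B_i$ with $B\in J$ and $0\le i\le k-1$ cover fewer than $m\cdot 2m^{k-1}=W$ elements, so we can let $A_0$ consist of one element that lies in none of them. Then $A\to B$ for every $B\in J$.

Finally, suppose that $A^0\to A^1\to\dots\to A^\ell=A^0$ with $1\le \ell\le k$. Repeated use of (D1) gives
\[A^0_0=A^\ell_0\subseteq A^{\ell-1}_1\subseteq\dots\subseteq A^1_{\ell-1}.\]
As $A^0_0$ is nonempty, this contradicts (D2) for the arc $A^0\to A^1$.
\end{proof}

We now define the coloring. Let $D$ be an $(m,k)$-digraph with $k\ge 2$, let $Q\ge |V(D)|$ be a power of 2, and identify $V(D)$ with a subset of the field $\FF_Q$. Let $X$ be the set of polynomials of degree at most $m$ over $\FF_Q$, with any fixed linear order. For $x,y\in X$ with $x<y$, the set
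\[J(x,y)=\{j\in V(D): x(j)=y(j)\}\]
has at most $m$ elements. Hence we may choose a vertex $i=i(x,y)$ of $D$ such that $i\to j$ for all $j\in J(x,y)$. We give the edge $xy$ the color
\[\varphi(xy)=\big(i,\,x(i)\big).\]
Thus $\varphi$ colors the edges of a complete graph on $Q^{m+1}$ vertices with at most $Q^2$ colors.

For a color $\alpha=(i,a)$, let $V_\alpha=\{x\in X: x(i)=a\}$. For colors $\alpha=(i,a)$ and $\beta=(j,a')$, we write $\alpha\to\beta$ if $i\to j$ in $D$. The next lemma lists all the properties of $\varphi$ that we will use.

\begin{lemma}\label{lem:properties}
The coloring $\varphi$ satisfies the following.
\begin{enumerate}
\item[(P1)] The relation $\to$ on the colors has no directed cycle of length at most $k$.
\item[(P2)] Every edge of color $\alpha$ has an end in $V_\alpha$.
\item[(P3)] If an edge of color $\alpha$ has both ends in $V_\beta$, then $\alpha\to\beta$.
\end{enumerate}
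\end{lemma}

\begin{proof}
The first coordinates of the colors on a directed cycle form a closed directed walk of the same length in $D$. Such a walk contains a directed cycle, so (P1) holds. For (P2), the smaller end of the edge lies in $V_\alpha$ by definition. For (P3), let $x<y$ be the ends of the edge and let $\beta=(j,a')$. Then $x(j)=y(j)=a'$, so $j\in J(x,y)$ and $i(x,y)\to j$.
\end{proof}

\begin{lemma}\label{lem:few}
If $S$ is a set of $s\le k$ colors, then $\chi(H_\varphi(S))\le s+1$.
\end{lemma}

\begin{proof}
A directed cycle within $S$ would have length at most $k$, so by (P1) there is none. We may therefore list the elements of $S$ as $\alpha_1,\dots,\alpha_s$ so that $\alpha_j\to\alpha_h$ implies $j<h$. For $x\in X$, let $\pi(x)$ be the least $h$ with $x\in V_{\alpha_h}$, and let $\pi(x)=s+1$ if there is no such $h$.

Suppose that some edge $xy$ of color $\alpha_j$ has $\pi(x)=\pi(y)=h$. By (P2), one of its ends lies in $V_{\alpha_j}$, so $h\le j$. In particular $h\le s$, and so both ends lie in $V_{\alpha_h}$. Now (P3) gives $\alpha_j\to\alpha_h$, and hence $j<h$, a contradiction. Thus $\pi$ is a proper vertex-coloring of $H_\varphi(S)$.
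\end{proof}

It remains to choose the parameters. Let $k=p-2$, let $n$ be large, and set
\[N=\log n,\qquad M=N^{1-1/k}(\log N)^{1/k},\qquad m=\lceil N/M\rceil,\qquad Q=2^{\lfloor 5M\rfloor}.\]
Then $m\ge 2$ and $m^k=(1+o(1))N/\log N$, so $k\log m\le\log N$. It follows that
\[4km^{k-1}\log m\le 4m^{k-1}\log N=(4+o(1))M.\]
Hence the digraph from Lemma~\ref{lem:digraph} has at most $Q$ vertices, and we can use it to define $\varphi$. Since $Q^{m+1}\ge 2^{Mm}\ge n$, we may restrict $\varphi$ to a copy of $K_n$. It uses at most $Q^2\le 2^{10M}$ colors, and by Lemma~\ref{lem:few} every union of at most $p-2$ color classes is $(p-1)$-colorable. \qed

\section{Unions of many color classes}\label{sec:many}

For the grid Ramsey problem, we must handle sets of colors that are much too large for Lemma~\ref{lem:few}. The proof of Theorem~\ref{thm:oldgrid} rests on the fact that any $s$ classes of Mubayi's coloring form a graph of chromatic number $2^{O(\sqrt{s\log s})}$. We show that $\varphi$ satisfies a quasipolynomial bound, already when $k=2$. The halving argument below is the standard one for dominating sets in tournaments, and our use of it is in the spirit of Yannakakis's protocol for the clique versus independent set problem~\cite{Yan}.

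\begin{lemma}\label{lem:many}
Let $\varphi$ be the coloring from Section~\ref{sec:main}, for any $k\ge 2$. For every set $S$ of $s$ colors, we have
\[\chi(H_\varphi(S))\le 2^{\log^2(s+1)}.\]
\end{lemma}

\begin{proof}
We first show that every $Z\subseteq S$ has a subset $F(Z)$ of size at most $\log(|Z|+1)$ such that
\begin{equation}\label{eq:F}
\text{for every }\alpha\in Z\text{ there is some }\beta\in F(Z)\text{ with }\alpha\not\to\beta.
\end{equation}
We use induction on $|Z|$, starting with $F(\emptyset)=\emptyset$. Suppose $Z$ is nonempty. By (P1), there are no loops or opposite arcs, so $Z$ spans at most $\binom{|Z|}{2}$ arcs. Hence there is some $\beta\in Z$ for which the set $Z'=\{\alpha\in Z:\alpha\to\beta\}$ has at most $(|Z|-1)/2$ elements. Then $F(Z)=F(Z')\cup\{\beta\}$ satisfies~\eqref{eq:F}, and its size is at most $\log(|Z'|+1)+1\le\log(|Z|+1)$.

For $x\in X$, let $Z_x=\{\alpha\in S:x\in V_\alpha\}$, and give $x$ the label $F(Z_x)$. Each label is a subset of $S$ with at most $\log(s+1)$ elements, so there are at most $(s+1)^{\log(s+1)}$ labels.

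Suppose that the ends of an edge $xy$ of color $\alpha\in S$ have the same label $F$. By (P2), we may assume that $\alpha\in Z_x$. By~\eqref{eq:F}, there is some $\beta\in F$ with $\alpha\not\to\beta$. But $F\subseteq Z_x\cap Z_y$, so $x$ and $y$ both lie in $V_\beta$, contradicting (P3). Thus the labels form a proper vertex-coloring of $H_\varphi(S)$.
\end{proof}

When $k=2$, random tournaments give smaller digraphs than Lemma~\ref{lem:digraph}, by an argument of Erd\H{o}s~\cite{Erdos}. As in~\cite{CFLSgrid}, we then take a lexicographic power of the coloring to increase the number of vertices.

\begin{theorem}\label{thm:product}
Let $m\ge 6$ and $t\ge 1$ be integers, and let $n=2^{2m^2t}$. There is an edge-coloring $\psi$ of $K_n$ with at most $t\cdot 16^m$ colors such that every set $S$ of $s$ colors satisfies
\[\chi(H_\psi(S))\le 2^{t\log^2(s+1)}.\]
\end{theorem}

\begin{proof}
Let $Q=4^m$, and consider a uniformly random tournament on $Q$ vertices. The probability that some set of $m$ vertices has no common in-neighbor is at most
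\[\binom{Q}{m}\left(1-2^{-m}\right)^{Q-m}\le\exp\left(m^2\ln 4-2^m+1\right)<1.\]
So there is an $(m,2)$-digraph on $Q$ vertices. The corresponding coloring $\varphi$ has at most $16^m$ colors, and its vertex set $X$ has size $Q^{m+1}\ge 2^{2m^2}$.

Identify $V(K_n)$ with a subset of $X^t$. For distinct vertices $x=(x_1,\dots,x_t)$ and $y=(y_1,\dots,y_t)$, let $h$ be the least index with $x_h\ne y_h$, and set $\psi(xy)=(h,\varphi(x_hy_h))$. This uses at most $t\cdot 16^m$ colors.

Given $S$, let $S_h=\{\alpha:(h,\alpha)\in S\}$ for each $h\in[t]$. Since $|S_h|\le s$, Lemma~\ref{lem:many} gives a proper vertex-coloring $\pi_h$ of $H_\varphi(S_h)$ with at most $2^{\log^2(s+1)}$ colors. If $\psi(xy)=(h,\alpha)\in S$, then $\pi_h(x_h)\ne\pi_h(y_h)$. Therefore $x\mapsto(\pi_1(x_1),\dots,\pi_t(x_t))$ is a proper vertex-coloring of $H_\psi(S)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:grid}}\label{sec:grid}

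A separating system remains separating when it is restricted to fewer vertices. Thus, a separating $d$-system on $[n]$ with at most $r$ colors shows that $G_d(r)>n$. We will build such systems one dimension at a time. The case $d=1$ of the following lemma is essentially the reduction used in~\cite{CFLSgrid}, with polynomials in place of random functions.

\begin{lemma}\label{lem:step}
Let $b,d,N,n'$ be positive integers, and let $n=2^N$. Suppose that
\begin{enumerate}
\item there is a separating $d$-system on $[n']$ with $2^b$ colors; and
\item there is an edge-coloring $\psi$ of $K_n$ with at most $2^{b/d}$ colors such that $\chi(H_\psi(S))\le n'$ whenever $|S|<N$.
\end{enumerate}
Then there is a separating $(d+1)$-system on $[n]$ with $2^b$ colors.
\end{lemma}

\begin{proof}
Let $c'_1,\dots,c'_d$ be the given system, and identify its color set with $\FF_{2^b}$. Let $C$ be the color set of $\psi$, and fix an injection $\iota:C^d\to\FF_{2^b}$. List the polynomials over $\FF_{2^b}$ of degree less than $N$ with coefficients in $\{0,1\}$ as $P_1,\dots,P_n$. We define the last function of the new system by
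\[c_{d+1}(e_1,\dots,e_d,u)=P_u\big(\iota(\psi(e_1),\dots,\psi(e_d))\big).\]

For an edge $e=uv$ of $K_n$, let $R(e)$ be the set of tuples $\tau\in C^d$ with $P_u(\iota(\tau))=P_v(\iota(\tau))$. Since $P_u-P_v$ is a nonzero polynomial of degree less than $N$, we have $|R(e)|<N$. For $j\in[d]$, let $S_j(e)$ be the set of $j$th coordinates of the tuples in $R(e)$. By the second assumption, we may fix a proper vertex-coloring $\pi_{j,e}:[n]\to[n']$ of $H_\psi(S_j(e))$. For $h\in[d]$, define
\[c_h(e_1,\dots,u,\dots,e_d,e)=c'_h\big(\pi_{1,e}(e_1),\dots,\pi_{h,e}(u),\dots,\pi_{d,e}(e_d)\big),\]
where $u$ is in position $h$. The right side makes sense if the image $\pi_{j,e}(e_j)$ has two elements for every $j\ne h$. Otherwise, we let the value of $c_h$ be 0.

Now consider a tuple $(e_1,\dots,e_d,e)$ that is not separated by $c_{d+1}$. Then $(\psi(e_1),\dots,\psi(e_d))\in R(e)$, so $e_j$ is an edge of $H_\psi(S_j(e))$ for each $j\in[d]$. It follows that each image $e'_j=\pi_{j,e}(e_j)$ is an edge of $K_{n'}$. Some $c'_h$ separates $(e'_1,\dots,e'_d)$, and then $c_h$ separates $(e_1,\dots,e_d,e)$.
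\end{proof}

To prove Theorem~\ref{thm:grid}, fix $d\ge 2$ and set
\[b=\lfloor\log r\rfloor,\qquad m=\left\lfloor\frac{b}{5d}\right\rfloor,\qquad\lambda=(2d\log b)^2.\]
We take $r$ large enough that $m\ge 6$, $\lambda\le\min\{b,m^2\}$, and $b^{2d}\le 2^m$. Define
\[N_1=b,\qquad t_j=\lfloor N_j/\lambda\rfloor,\qquad N_{j+1}=2m^2t_j.\]
If $N_j\ge b$, then $N_j/\lambda\ge 1$, so $t_j\ge N_j/(2\lambda)$ and
\[N_j\le\frac{m^2}{\lambda}N_j\le N_{j+1}\le b^2N_j.\]
By induction, for every $j\in[d]$ we have $t_j\ge 1$ and
\begin{equation}\label{eq:N}
b\left(\frac{m^2}{\lambda}\right)^{j-1}\le N_j\le b^{2j-1}.
\end{equation}

We claim that for each $j\in[d]$ there is a separating $j$-system on $[2^{N_j}]$ with $2^b$ colors. For $j=1$, we give each vertex its own color. Suppose the claim holds for some $j<d$, and apply Theorem~\ref{thm:product} with $t=t_j$. This gives an edge-coloring $\psi$ of the complete graph on $2^{N_{j+1}}$ vertices. Since $t_j\le b^{2d}\le 2^m$, the number of colors is at most $2^{5m}\le 2^{b/j}$. If $|S|<N_{j+1}$, then~\eqref{eq:N} gives $\log^2(|S|+1)\le\lambda$, and so
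\[\chi(H_\psi(S))\le 2^{t_j\lambda}\le 2^{N_j}.\]
Lemma~\ref{lem:step}, applied in dimension $j$ with $N=N_{j+1}$ and $n'=2^{N_j}$, now proves the claim for $j+1$.

Since $2^b\le r$, the case $j=d$ of the claim and~\eqref{eq:N} yield
\[\log G_d(r)>N_d\ge b\left(\frac{m^2}{\lambda}\right)^{d-1}=\Omega\left(\frac{(\log r)^{2d-1}}{(\log\log r)^{2d-2}}\right).\]
This proves Theorem~\ref{thm:grid}. \qed

We finish with the reduction from~\cite{CFLSgrid} that gives the bound for triples.

\begin{proof}[Proof of Corollary~\ref{cor:triples}]
By Theorem~\ref{thm:grid}, there is a separating 2-system $c_1,c_2$ on $[n]$ with $r$ colors, where $\log r=O((\log n)^{1/3}(\log\log n)^{2/3})$. Let $L=\lceil\log n\rceil$, and identify $[n]$ with a set of binary strings of length $L$ in lexicographic order. Write $\delta(x,y)$ for the first position where $x$ and $y$ differ. If $x<y<z$, then $\delta(x,y)\ne\delta(y,z)$, and $\delta(x,z)$ is the smaller of these two numbers. Give this triple the color $(\delta(x,y),\delta(y,z),c)$, where $c=c_1(x,yz)$ if $\delta(x,y)<\delta(y,z)$, and $c=c_2(xy,z)$ otherwise. This uses at most $L^2r$ colors.

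Let $w<x<y<z$, and put $\delta_1=\delta(w,x)$, $\delta_2=\delta(x,y)$, and $\delta_3=\delta(y,z)$. Note that $\delta_2\notin\{\delta_1,\delta_3\}$. If $\delta_1$ or $\delta_3$ is the smallest of the three, then the distinct pairs $(\delta_1,\delta_2)$, $(\delta_1,\delta_3)$, and $(\delta_2,\delta_3)$ all occur as the first two coordinates of a color on these four vertices. If $\delta_2$ is the smallest, then the four triples have the colors
\[(\delta_1,\delta_2,c_2(wx,y)),\quad(\delta_1,\delta_2,c_2(wx,z)),\quad(\delta_2,\delta_3,c_1(w,yz)),\quad(\delta_2,\delta_3,c_1(x,yz)).\]
At least three of these are distinct, since $c_1$ or $c_2$ separates $(wx,yz)$.
\end{proof}

\end{document}
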